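# Recognizing strongly perfect graphs is coNP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is strongly perfect if every induced subgraph has a stable set meeting all of its maximal cliques. Berge and Duchet introduced the class in 1984. Its recognition complexity and its forbidden induced subgraphs have remained unknown. We prove that recognition is coNP-complete, even for $K_{1,4}$-free weakly chordal graphs, while it is polynomial for claw-free graphs. We also prove that recognizing the minimal forbidden induced subgraphs is DP-complete. Hence, unless NP = coNP, they have no description with efficiently checkable certificates. Unconditionally, every strongly perfect graph is an induced subgraph of a minimal forbidden one of linear size.

## 1. Introduction

Graphs are finite and simple unless stated otherwise. A stable set is *strong* if it meets every nonempty maximal clique. A graph is *strongly perfect* if each of its induced subgraphs has a strong stable set [1]. Such graphs are perfect. An *obstruction* is a graph that is not strongly perfect but whose proper induced subgraphs all are.

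A *hole* is an induced cycle of length at least four, and an *antihole* is the complement of one. Either is *long* if it has at least five vertices. A graph is *weakly chordal* if it has no long hole or antihole. "$H$-free" refers to induced subgraphs, and the *claw* is $K_{1,3}$.

Perfect graphs are characterized by excluding odd holes and odd antiholes [6], and can be recognized in polynomial time [3]. Both corresponding questions for strongly perfect graphs have been open.

### Previous work

**Characterization.** A conjectured list of all obstructions appeared in 1990 [16]. Maffray found a family missing from it (see [17]). Chudnovsky, Dibek and Seymour [5] found several more infinite families and recorded the general problem as open. The claw-free case was solved by Wang [19], and Chudnovsky and Dibek [4] gave a shorter proof.

**Recognition.** Hoàng [11] proved that it is NP-hard to decide whether a graph has a strong stable set. Zang [20] proved that it is coNP-complete to decide whether a given stable set is strong. Both problems remain hard for weakly chordal graphs [12, 20]. These results concern a single graph rather than all its induced subgraphs, and do not settle the recognition of strongly perfect graphs. That problem is listed as open in [12] and [2]. Another problem listed in [12], recognizing graphs in which every maximal stable set is strong, was recently settled by Tao, Yang and Zang [18].

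### New results

**Theorem 1.** *Deciding whether a graph is strongly perfect is coNP-complete. It remains coNP-complete for $K_{1,4}$-free weakly chordal graphs. For claw-free graphs it is solvable in polynomial time.*

The class DP consists of the intersections of a language in NP with a language in coNP.

**Theorem 2.** *Deciding whether a graph is an obstruction is DP-complete, even for weakly chordal graphs. For $K_{1,4}$-free weakly chordal graphs it is coNP-complete.*

**Theorem 3.** *Every strongly perfect graph on $n$ vertices is an induced subgraph of an obstruction with at most $21n+112$ vertices. Thus the proper induced subgraphs of obstructions are exactly the strongly perfect graphs. There are $2^{\Omega(N^2)}$ non-isomorphic obstructions with at most $N$ vertices.*

Theorem 1 settles the recognition problem. Theorem 2 gives a negative answer to the characterization problem in the following sense. Suppose the obstructions could be described by basic families and operations, with derivations of polynomial size that can be checked in polynomial time. Then being an obstruction would be in NP, and so NP = coNP. The same conclusion follows from any such extension of the claw-free theorem to $K_{1,4}$-free graphs. Theorem 3 shows, with no complexity assumption, that the obstructions are as varied as the class itself.

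### The method

The difficulty in a reduction is to control every induced subgraph. We use a join of many strongly perfect parts, so that a strong stable set of any one part is strong in the whole join. We then attach gadgets that forbid a vertex $u$ from the stable set, but only while another vertex $f(u)$ is present. An induced subgraph with no strong stable set must spoil every part it meets. This forces vertices of other parts to be present, and those parts must be spoiled in turn. These implications can encode satisfiability.

## 2. Preliminaries

The empty set is a strong stable set of the null graph, and of no other graph. A vertex is *simplicial* if its neighbourhood is a clique. We use the standard facts that chordal graphs and bipartite graphs are strongly perfect [1], and Dirac's theorem that a non-complete chordal graph has two non-adjacent simplicial vertices. We also use three elementary facts.

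**(F1)** The *join* of disjoint non-null graphs, called its *parts*, is formed by adding all edges between different parts. Its strong stable sets are exactly the strong stable sets of its parts.

Indeed, a stable set lies in one part, and the maximal cliques are the unions of one maximal clique from each part.

**(F2)** Let $H$ be non-null with triangle-free complement $F$. The strong stable sets of $H$ are exactly:

- the sets $\{v\}$ with $v$ isolated in $F$;
- the edges $vw$ of $F$ such that every vertex of $N_F(v)\setminus\{w\}$ is adjacent in $F$ to every vertex of $N_F(w)\setminus\{v\}$.

Indeed, some maximal stable set of $F$ avoids $v$ exactly when $v$ has a neighbour. Some maximal stable set of $F$ avoids both ends of an edge $vw$ exactly when $v$ and $w$ have non-adjacent neighbours outside $\{v,w\}$. In particular, every *pendant* edge of $F$ (one with an end of degree one) is a strong stable set of $H$.

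**(F3)** Weak chordality is preserved by complementation, by joins, by gluing two graphs along a clique, and by replacing a vertex with a clique of copies of it.

This holds because a long hole or antihole has a connected complement, no clique cutset, and no two vertices with the same closed neighbourhood.

The upper bounds in our theorems follow readily from known results.

**Lemma 4.** *Strong perfection is in coNP. Being an obstruction is in DP, and it is in coNP for $K_{1,4}$-free graphs.*

*Proof.* For a graph $H$, consider the linear system
$$\xi\ge 0,\qquad \sum_{v\in K}\xi_v=1\quad\text{for every nonempty maximal clique }K\text{ of }H. \tag{1}$$
The indicator vector of a strong stable set solves (1). Conversely, suppose $H$ is perfect. Then every nonnegative vector with sum at most one on each clique is a convex combination of indicator vectors of stable sets [7]. If the vector solves (1), each stable set with a positive coefficient is strong.

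Let $G$ be a graph that is not strongly perfect. If $G$ is imperfect, an odd hole or antihole is a certificate [6]. Otherwise (1) is infeasible for some induced subgraph $H$. It stays infeasible if we keep only the equations in a row basis of the augmented matrix, and there are at most $|V(H)|+1$ of them. The certificate is $H$ together with these maximal cliques. It is checked by linear programming.

A graph $G$ is an obstruction exactly when $G$ is not strongly perfect and every $G-v$ is. This gives membership in DP.

Equivalently, $G$ is not an obstruction exactly when it has a strong stable set or some $G-v$ is not strongly perfect. It remains to test in polynomial time whether a given stable set $S$ of a $K_{1,4}$-free graph is strong. The set $S$ is not strong exactly when there is a nonempty clique $Q$, disjoint from $S$, in which every vertex of $S$ has a non-neighbour. Any $w\in Q$ has at most three neighbours in $S$. Keeping only $w$ and a non-neighbour of each of them, we may assume $|Q|\le4$. All such cliques can be enumerated. ∎

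## 3. Conditional blocking

Let $\Gamma$ be the graph consisting of a path
$$u-v-t-y-a-b$$
and a vertex $s$ adjacent to every vertex of the path except $a$. Call $s,t,y,a,b$ its *private* vertices. Its maximal cliques are
$$\{s,u,v\},\quad\{s,v,t\},\quad\{s,t,y\},\quad\{y,a\},\quad\{a,b\},\quad\{b,s\}.$$
Its only hole is the square on $\{s,y,a,b\}$, since $u,v,t$ can be removed in turn as simplicial vertices. By (F3), $\Gamma$ is weakly chordal.

This graph is one of the *pupas* of [5], where part (a) of the next lemma is observed. Part (b) lets us attach it along the edge $uv$ without side effects.

**Lemma 5.**

(a) *No strong stable set of $\Gamma$ contains $u$.*

(b) *Let $W\subseteq V(\Gamma)$ and $S_0\subseteq W\cap\{u,v\}$ with $|S_0|\le1$. Suppose that $W\ne V(\Gamma)$ or $S_0\ne\{u\}$. Then $\Gamma[W]$ has a stable set $S_1$ with $S_1\cap\{u,v\}=S_0$ that meets every maximal clique of $\Gamma[W]$ containing a private vertex.*

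*Proof.* (a) Suppose a strong stable set $S$ contains $u$. Then successively $s,v\notin S$, $t\in S$, $y\notin S$, $a\in S$ and $b\notin S$. So $S$ misses $\{b,s\}$, a contradiction.

(b) We use induction on $|W|$. If $W\subseteq\{u,v\}$, take $S_1=S_0$. So assume $W$ contains a private vertex.

Suppose $\{s,y,a,b\}\not\subseteq W$. Then $\Gamma[W]$ is chordal. Since $u$ and $v$ are adjacent, Dirac's theorem gives a private vertex $w$ that is simplicial in $\Gamma[W]$. Apply induction to $W\setminus\{w\}$, and add $w$ to the resulting set if $w$ has no neighbour in it. The set now meets the unique maximal clique containing $w$. Every other maximal clique of $\Gamma[W]$ is maximal in $\Gamma[W]-w$, so we are done.

Suppose $\{s,y,a,b\}\subseteq W$. The maximal cliques of $\Gamma[W]$ are $\{y,a\}$, $\{a,b\}$, $\{b,s\}$, and the sets $\{s\}\cup K$ with $K$ a maximal clique of $\Gamma[W\cap\{u,v,t,y\}]$.

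- If $S_0=\emptyset$, take $S_1=\{s,a\}$.
- If $S_0=\{v\}$, take $S_1=\{v,y,b\}$. Every such $K$ contains $v$ or $y$.
- If $S_0=\{u\}$, take $S_1=\{u,y,b\}$. One of $v,t$ is absent from $W$, so every such $K$ contains $u$ or $y$. ∎

A *blocking system* $(B,f)$ consists of a graph $B$ and a map $f:P\to V(B)$, where $P\subseteq V(B)$ and $f(u)$ is adjacent to $u$ for each $u\in P$. Form the graph $G(B,f)$ from $B$ as follows. For each $u\in P$, attach a copy $\Gamma_u$ of $\Gamma$ in which $u$ and $f(u)$ play the roles of $u$ and $v$. The five private vertices are new, and have no neighbours outside $\Gamma_u$.

A *trap* of $(B,f)$ is a pair $(X,A)$ with
$$X\subseteq V(B),\qquad A\subseteq X\cap P,\qquad f(A)\subseteq X,$$
such that every strong stable set of $B[X]$ meets $A$. This forces $X\neq\emptyset$. We call $(V(B),P)$ the *full pair*.

For an induced subgraph $H$ of $G(B,f)$, put
$$X_H=V(H)\cap V(B),\qquad A_H=\{u\in P: V(\Gamma_u)\subseteq V(H)\}.$$
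The pair $(X_H,A_H)$ is full exactly when $H=G(B,f)$.

**Lemma 6.**

(a) *If an induced subgraph $H$ of $G(B,f)$ has no strong stable set, then $(X_H,A_H)$ is a trap.*

(b) *Let $(X,A)$ be a trap such that every maximal clique of $B[X]$ has at least three vertices. Then the subgraph induced by $X\cup\bigcup_{u\in A}V(\Gamma_u)$ has no strong stable set.*

*Proof.* (a) Suppose $B[X_H]$ has a strong stable set $S$ disjoint from $A_H$. For each $u\in P$, apply Lemma 5(b) with $W=V(H)\cap V(\Gamma_u)$ and $S_0=S\cap\{u,f(u)\}$. The union of $S$ and the resulting sets is stable. A maximal clique of $H$ is either a maximal clique of $B[X_H]$, or a maximal clique of some $H\cap\Gamma_u$ containing a private vertex. So the union is a strong stable set of $H$, a contradiction.

(b) Let $H$ be this subgraph, and suppose $S$ is a strong stable set of $H$. For $u\in A$, each maximal clique of $\Gamma_u$ contains a private vertex, so it is maximal in $H$. By Lemma 5(a), $S\cap A=\emptyset$. A private vertex has at most two neighbours in $B$, so each maximal clique of $B[X]$ is also maximal in $H$. Hence $S\cap X$ is a strong stable set of $B[X]$ disjoint from $A$, a contradiction. ∎

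## 4. The main construction

The construction has three inputs:

- a CNF formula $\varphi$ with nonempty clauses $C_1,\dots,C_m$, where $m\ge2$ and both literals of every variable occur;
- a strongly perfect graph $R$, possibly null;
- a set $T\subseteq V(R)$.

Satisfiability remains NP-complete for such formulas, since we may add the clause $x\vee\bar x$ for each variable $x$.

The graph $B$ is the join of the parts in the table below, with $R$ omitted if it is null. Each part is specified by its edges **in the complement** $F$ of $B$. The set $P$ consists of the vertices at which $f$ is defined.

| Part | Edges in $F$ | Values of $f$ |
|---|---|---|
| Variable part, for each variable $x$ | the cycle $x-\bar x-k_{\bar x}-k_x-x$, and the edges $xp_x$ and $k_xo_x$ | $f(k_x)=f(k_{\bar x})=g_m$ and $f(p_x)=g_q$ |
| Clause part, for $1\le j\le m$ | a path $c_j-p_{j\ell}-o_{j\ell}$ for each literal $\ell\in C_j$ | $f(p_{j\ell})=\ell$ |
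| Link $i$, for $1\le i\le q$ | the path $d_i-e_i-g_i-e_i'-d_i'$ | $f(d_i)=\tau_i$ and $f(d_i')=g_{i-1}$ |
| $R$ | the non-edges of $R$ | $f(u)=g_m$ for $u\in T$ |

Here $g_0$ means $g_m$. The list $\tau_1,\dots,\tau_q$ consists of $c_1,\dots,c_m$ in this order, followed by all vertices $o_x$, all vertices $o_{j\ell}$, and all vertices of $R$. In particular $q>m$.

For each $u\in P$, the vertices $u$ and $f(u)$ lie in different parts, so they are adjacent in $B$. Thus $(B,f)$ is a blocking system. Write $G(\varphi,R,T)=G(B,f)$. This graph can be built in polynomial time.

The clique hypothesis of Lemma 6(b) holds whenever $X$ meets at least three parts. In particular it holds for $X=V(B)$.

Links $1,\dots,m$ will force a trap to contain a literal of every clause. If the trap contains two opposite literals, it will contain $g_q$, and then the remaining links will force it to contain everything.

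**Proposition 7.**

(i) *If $\varphi$ is satisfiable, there is a trap $(X,A)$ such that $g_q\notin X$ and $X$ meets at least three parts.*

(ii) *If $\varphi$ is unsatisfiable, every trap $(X,A)$ has $X=V(B)$ and $A\supseteq P\setminus T$.*

(iii) *Let $P\setminus T\subseteq A\subseteq P$. Then $(V(B),A)$ is a trap if and only if $R$ is null or $A\cap T$ meets every strong stable set of $R$.*

*Proof.* By (F2), the strong stable sets of link $i$ are $\{d_i,e_i\}$ and $\{d_i',e_i'\}$.

**(i)** Fix a satisfying assignment, and choose a true literal $\ell_j\in C_j$ for each $j$. Let $X$ consist of:

- all vertices of links $1,\dots,m$;
- the pair $\{c_j,p_{j\ell_j}\}$ for each $j$;
- the pair $\{\ell,k_\ell\}$ for each true literal $\ell$.

Put $A=X\cap P$. The table shows that $f(A)\subseteq X$. By (F1) and (F2), the strong stable sets of $B[X]$ are the listed pairs and the strong stable sets of links $1,\dots,m$. Each of them meets $A$. So $(X,A)$ is a trap with the required properties.

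**(ii)** Let $(X,A)$ be a trap. By (F1), whenever a part $M$ meets $X$, every strong stable set of $B[X\cap V(M)]$ meets $A$. So by (F2), in every part other than $R$:

(∗) *Every isolated vertex of $F[X]$ belongs to $A$, and every pendant edge of $F[X]$ has an end in $A$.*

**Claim 1.** *Every part that meets $X$ meets $A$.*

It suffices to show that every part is strongly perfect. For $R$ this is assumed. In any other part, a non-null induced subgraph of $F$ has an isolated vertex, has a pendant edge, or is a four-cycle. In each case (F2) gives a strong stable set.

**Claim 2.** *If $g_i\in X$, then all of link $i$ lies in $X$, and $d_i,d_i'\in A$. Consequently $\tau_i,g_{i-1}\in X$.*

The component of $F[X]$ containing $g_i$ is a subpath of the link. None of $e_i,g_i,e_i'$ belongs to $P$. By (∗), the component therefore has at least two edges, and each of its two end edges contains a vertex of $A\cap\{d_i,d_i'\}$. Each of $d_i,d_i'$ lies on only one edge of $F$, so the claim follows.

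**Claim 3.** *If $o_x\in X$, then $k_x\in A$. If $o_{j\ell}\in X$, then $p_{j\ell}\in A$.*

The vertices $o_x$ and $o_{j\ell}$ lie outside $P$ and have degree one in $F$. Apply (∗).

**Claim 4.** *If $x,\bar x\in X$, then $p_x,k_{\bar x}\in A$.*

The set $\{x,\bar x\}$ avoids $P$, so the edge $x\bar x$ of $F[X]$ fails the condition in (F2). Since $k_xk_{\bar x}$ is an edge of $F$, this requires $p_x,k_{\bar x}\in X$. Now $xp_x$ is a pendant edge of $F[X]$, so $p_x\in A$.

Next consider the edge $\bar xk_{\bar x}$. In $F$, the only other neighbour of $\bar x$ is $x$, and the only other neighbour of $k_{\bar x}$ is $k_x$. These two are adjacent in $F$. So $\{\bar x,k_{\bar x}\}$ is strong by (F2), and $k_{\bar x}\in A$.

**Claim 5.** *The set $X$ contains some $g_i$.*

We use Claim 1 and the inclusion $f(A)\subseteq X$. If $X$ meets $R$ or a variable part, then it contains $g_m$ or $g_q$. If $X$ meets a clause part, then it meets a variable part. If $X$ meets link $i$, then it contains $g_{i-1}$ or $\tau_i$, and $\tau_i$ lies in a part of a kind already treated. Since $X\ne\emptyset$, the claim follows.

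Starting from Claim 5, repeated use of Claim 2 gives $g_1\in X$, then $g_m\in X$, and then $c_1,\dots,c_m\in X$. By Claim 1, for each $j$ some $p_{j\ell}$ belongs to $A$. Hence $X$ contains a literal of every clause. Since $\varphi$ is unsatisfiable, $X$ contains both literals of some variable $x$. By Claim 4, $p_x\in A$, so $g_q\in X$.

Claim 2 now puts all links and all vertices $\tau_i$ in $X$, and all $d_i,d_i'$ in $A$. In particular $V(R)\subseteq X$. Claim 3 puts all $k_x$ and all $p_{j\ell}$ in $A$. Every literal occurs in a clause, so every literal lies in $f(A)\subseteq X$. Finally, Claim 4 puts all $p_x$ and all $k_{\bar x}$ in $A$. Thus $X=V(B)$ and $A\supseteq P\setminus T$.

**(iii)** By (F1), it suffices to check that every strong stable set of a part other than $R$ meets $P$. We have seen this for links. Clause parts and variable parts have no isolated vertices in $F$, so their strong stable sets are edges of $F$. The only such edges that avoid $P$ are the edges $x\bar x$. These are not strong, because $p_x$ and $k_{\bar x}$ are non-adjacent in $F$. ∎

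A *transversal* of a non-null graph $R$ is a set of vertices meeting all its strong stable sets. The set $V(R)$ is one.

**Corollary 8.** *Let $R$ be non-null.*

(a) *If $\varphi$ is unsatisfiable and $T$ is an inclusion-minimal transversal of $R$, then $G(\varphi,R,T)$ is an obstruction.*

(b) *If $\varphi$ is satisfiable, or $T$ is not a transversal of $R$, then $G(\varphi,R,T)$ is not an obstruction.*

*Proof.* (a) By Proposition 7(ii) and (iii), the full pair is a trap and is the only one. By Lemma 6, the whole graph has no strong stable set, and every proper induced subgraph has one.

(b) If $\varphi$ is satisfiable, Proposition 7(i) and Lemma 6(b) give a proper induced subgraph with no strong stable set. If $T$ is not a transversal, the full pair is not a trap by Proposition 7(iii). Then the whole graph has a strong stable set by Lemma 6(a). ∎

## 5. Hardness for $K_{1,4}$-free weakly chordal graphs

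In this section $R$ is null and $T=\emptyset$. Then $F$ is triangle-free, so the stability number $\alpha(B)$ is at most two. The table also shows that $f(P)\cap P=\emptyset$.

We modify the system so that the gadgets become disjoint. Form $B'$ from $B$ by replacing each $v\in f(P)$ with a clique of copies $\{v_u:f(u)=v\}$. Define $f'(u)=v_u$, where $v=f(u)$. Let $\pi:V(B')\to V(B)$ send each copy to its original and fix all other vertices. Put
$$G'=G(B',f'),\qquad G''=G'-\pi^{-1}(g_q).$$

**Proposition 9.** *The graph $G'$ is $K_{1,4}$-free and weakly chordal. The following are equivalent:*

(a) *$\varphi$ is unsatisfiable;*

(b) *$G'$ is an obstruction;*

(c) *$G''$ is strongly perfect.*

*Proof.* We have $\alpha(B')\le2$. The map $f'$ is injective and its image avoids $P$, so each vertex of $B'$ lies in at most one gadget. Its private neighbours, if any, form a clique, namely $\{s\}$ or $\{s,t\}$. It therefore has at most three pairwise non-adjacent neighbours in $G'$. In a gadget, the neighbourhood of $s$ is covered by the three cliques $\{u,v\}$, $\{t,y\}$ and $\{b\}$. The other private vertices have degree at most three. Hence $G'$ is $K_{1,4}$-free.

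Each component of $F$ is a tree or a four-cycle with two pendant edges, and so is weakly chordal. By (F3), the graphs $B$, $B'$ and $G'$ are weakly chordal.

For $X'\subseteq V(B')$, the maximal cliques of $B'[X']$ are the preimages in $X'$ of the maximal cliques of $B[\pi(X')]$. So, for $A\subseteq P$, one of these two graphs has a strong stable set avoiding $A$ exactly when the other does. It follows that:

- a trap $(X',A)$ of $(B',f')$ projects to a trap $(\pi(X'),A)$ of $(B,f)$;
- a trap $(X,A)$ of $(B,f)$ lifts to a trap $(\pi^{-1}(X),A)$ of $(B',f')$.

Assume (a). By projection and Proposition 7(ii), every trap $(X',A)$ of $(B',f')$ has $\pi(X')=V(B)$ and $A=P$. Then $X'$ contains $f'(P)$, which is the set of all copies. So $X'=V(B')$. By Proposition 7(iii) and lifting, the full pair is indeed a trap. Lemma 6 now gives (b).

Statement (b) implies (c), since $G''$ is a proper induced subgraph of $G'$.

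Finally, suppose (a) fails. Lift the trap from Proposition 7(i). Lemma 6(b) gives an induced subgraph of $G''$ with no strong stable set, so (c) fails. ∎

Proposition 9 and Lemma 4 prove all the coNP-completeness statements in Theorems 1 and 2.

## 6. The obstructions in general

**Proof of Theorem 3.** The case $n=0$ is trivial. Let $R$ be strongly perfect with $n\ge1$ vertices, and let $T$ be a minimal transversal of $R$. Take $\varphi=(x)\wedge(\bar x)$. By Corollary 8, $G(\varphi,R,T)$ is an obstruction, and it contains $R$ as an induced subgraph.

Here $q=n+5$, so
$$|V(B)|=n+12+5q=6n+37,\qquad |P|=5+2q+|T|\le3n+15.$$
The obstruction has $|V(B)|+5|P|\le21n+112$ vertices.

There are at least $2^{\lfloor n^2/4\rfloor}$ bipartite graphs on the vertex set $\{1,\dots,n\}$, and all are strongly perfect. A graph with at most $N$ vertices contains induced copies of at most $N^n$ of them. Taking $n=\lfloor(N-112)/21\rfloor$ gives at least $2^{\lfloor n^2/4\rfloor}/N^n=2^{\Omega(N^2)}$ non-isomorphic obstructions. ∎

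**Proof of Theorem 2.** Only DP-hardness remains. We reduce from the following DP-complete problem [15]: given CNF formulas $\psi$ and $\varphi$, decide whether $\psi$ is satisfiable and $\varphi$ is unsatisfiable.

Normalize $\varphi$ as in Section 4. From $\psi$, delete every clause containing two opposite literals. Then add two unit clauses on two new variables, so that every variable of $\psi$ is absent from some clause.

We use a graph $R$ of the kind used by Zang [20]. Its complement goes back to work on well-covered graphs, such as [9]. Our analysis of its strong stable sets follows [12]. The vertices of $R$ are the literals and the clauses of $\psi$, with these adjacencies:

- two distinct literals are adjacent unless they are opposite;
- the set $D$ of clauses is stable;
- a clause is adjacent to exactly the literals it does not contain.

*The graph $R$ is strongly perfect.* In an induced subgraph containing two opposite literals $z,\bar z$, the set $\{z,\bar z\}$ is strong. Otherwise some maximal clique avoiding it would contain a non-neighbour of $z$ and a non-neighbour of $\bar z$. These would be two distinct clauses, which are non-adjacent. An induced subgraph without opposite literals is the union of a clique and a stable set. It is therefore chordal, and has a strong stable set.

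*The graph $R$ is weakly chordal.* Its complement is obtained by gluing the graphs induced on the sets $D\cup\{z,\bar z\}$ along the clique $D$. Each of these graphs is weakly chordal, because a long hole or antihole on $k$ vertices has no clique of size $k-2$. Now apply (F3).

Let $T$ be the set of positive literals of $\psi$.

Suppose $\psi$ is unsatisfiable. Every clique of literals extends to a truth assignment. A clause falsified by that assignment is adjacent to all of the clique. So every maximal clique meets $D$. Thus $D$ is strong, and $T$ is not a transversal.

Suppose $\psi$ is satisfiable. The true literals of a satisfying assignment form a maximal clique, so no subset of $D$ is strong. Let $S$ be a stable set containing exactly one literal $\ell$. Choose a clause $c$ containing neither $\ell$ nor $\bar\ell$. Then $c\notin S$, and any maximal clique containing $\{c,\bar\ell\}$ misses $S$. So $S$ is not strong. The only stable sets with two or more literals are the pairs $\{z,\bar z\}$. These pairs are therefore exactly the strong stable sets of $R$, and $T$ is a minimal transversal.

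By Corollary 8, $G(\varphi,R,T)$ is an obstruction exactly when $\psi$ is satisfiable and $\varphi$ is not. It is weakly chordal by (F3). ∎

## 7. Claw-free graphs

It remains to prove the last statement of Theorem 1.

The *tree-independence number* of a graph is the least $k$ such that the graph has a tree decomposition in which every bag has stability number at most $k$. An *odd prism* consists of two disjoint triangles joined by three disjoint paths of odd length, with no other edges. We use four known results.

**(K1)** [19, 4] A claw-free graph is strongly perfect if and only if it contains no odd hole, long antihole, odd prism, handcuff or eye mask. The last two families are defined in [4]. We need only that all these graphs, apart from the antiholes, have clique number at most four.

**(K2)** [8, 14] A connected claw-free perfect graph $G$ with no clique cutset is either peculiar or an augmentation of the line graph $L(J)$ of a bipartite multigraph $J$. By their definition, peculiar graphs are covered by five cliques. In an augmentation, $V(G)$ is partitioned into nonempty cliques $X_e$, for $e\in E(J)$. There is also a matching $M$ in $L(J)$, none of whose edges lies in a triangle, such that for distinct $e,e'$:

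- if $ee'\notin E(L(J))$, there is no edge between $X_e$ and $X_{e'}$;
- if $ee'\in M$, there is at least one;
- otherwise all edges between $X_e$ and $X_{e'}$ are present.

**(K3)** [10] For fixed $k$, one can in polynomial time either find a tree decomposition whose bags have stability number at most $8k$, or conclude that the tree-independence number exceeds $k$.

**(K4)** [13] Fix $k$, $r$ and a sentence of monadic second-order logic. Given a graph of tree-independence number at most $k$, one can decide in polynomial time whether some induced subgraph with clique number at most $r$ satisfies the sentence.

**Lemma 10.** *Every claw-free strongly perfect graph $G$ has tree-independence number at most six.*

*Proof.* Every clique lies in a bag of any tree decomposition, so tree decompositions can be glued along clique cutsets. By induction we may assume that $G$ is connected and has no clique cutset. If $G$ is peculiar, a single bag suffices. So let $G$ be an augmentation of $L(J)$, as in (K2).

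Choose one vertex from each $X_e$, making the two choices adjacent for each edge of $M$. These vertices induce $L(J)$, so $L(J)$ is strongly perfect.

Suppose $J$ contains a subdivision of $K_4$. Two of its four branch vertices lie on the same side of the bipartition of $J$. They are joined by three internally disjoint paths, all of even length. The edges of these paths induce an odd prism in $L(J)$, contrary to (K1). Hence $J$ contains no subdivision of $K_4$. It therefore has a tree decomposition with bags of size at most three.

For $w\in V(J)$, let $W_w$ be the union of the cliques $X_e$ with $e$ incident with $w$. Replace each bag $Y$ by $\bigcup_{w\in Y}W_w$. This gives a tree decomposition of $G$. Indeed, every edge of $G$ lies inside some $W_w$, and the bags containing a vertex of $X_e$ form the union of two intersecting subtrees.

Each $W_w$ is covered by two cliques. This is clear if $w$ has degree at most two. Otherwise any two edges at $w$ lie in a triangle of $L(J)$, so $W_w$ is itself a clique. Each new bag is thus covered by six cliques. ∎

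Given a claw-free graph, proceed as follows.

1. Apply (K3) with $k=6$, and reject if it reports that the tree-independence number exceeds six.
2. Reject if the complement has a long hole. To test this, take each induced path $v_1-v_2-v_3-v_4$ of the complement. Delete $v_2$, $v_3$ and their neighbours other than $v_1,v_4$, and check whether $v_1$ and $v_4$ remain connected.
3. Apply (K4) with $k=48$, $r=4$ and the monadic second-order sentence "there is no strong stable set". Reject if such an induced subgraph exists, and accept otherwise.

Each step takes polynomial time. Every rejection is correct by Lemma 10, (K1) and the definition of strong perfection. An accepted graph contains none of the graphs listed in (K1), so it is strongly perfect. This completes the proof of Theorem 1. ∎

Our reductions use large cliques and contain diamonds. They leave open the complexity of recognition for graphs of bounded clique number, and for diamond-free graphs, the case raised in [2].
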